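\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\frake}{\mathfrak{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\backslash}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Mp}{\operatorname{Mp}}
\newcommand{\Orth}{\operatorname{O}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Spin}{\operatorname{Spin}}
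\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\mob}{\operatorname{mob}}

\begin{document}

\title[Borcherds products on infinite sets of special divisors]{Borcherds products supported on infinite sets of special divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that on an orthogonal Shimura variety of dimension at least two every infinite set of irreducible special divisors supports a Borcherds product of non-zero weight. This removes the regularity hypothesis from a theorem of Bruinier and allows the components to be prescribed individually. In dimension one, the analogue of Bruinier's theorem fails in every tower of compact Shimura curves over $\Q$. We show that the obstruction consists of unary theta series, and that it disappears if arbitrary meromorphic modular forms are allowed.
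\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $(V,Q)$ be a rational quadratic space of signature $(n,2)$ with $n\geq 1$, and let $L\subset V$ be an even lattice with dual $L'$. The isotropic lines $\C z\subset V(\C)$ with $(z,\bar z)<0$ form two hermitian symmetric domains, and we choose one of them, $\calD^+$. We fix a congruence subgroup $\Gamma$ of the discriminant kernel of $\Orth(L)$ which maps $\calD^+$ to itself. Divisors on $X_\Gamma=\Gamma\bs\calD^+$ will be viewed as $\Gamma$-invariant divisors on $\calD^+$.

A vector $\lambda\in V$ of positive norm defines a divisor $\lambda^\perp\subset\calD^+$. The reduced union of its $\Gamma$-translates is an \emph{irreducible special divisor} on $X_\Gamma$. For $\mu\in L'/L$ and $m>0$ we put
\[
Z(m,\mu)=\sum_{\substack{\lambda\in\mu+L\\ Q(\lambda)=m}}\lambda^\perp .
\]
Restricting the sum to the vectors that are primitive in $L'$, we obtain a divisor $P(m,\mu)$. The non-zero $P(m,\mu)$ are called the \emph{primitive divisors} of $L$. In general they are still reducible.

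Let $\rho_L$ be the Weil representation of $\Mp_2(\Z)$ on $\C[L'/L]$, and let $L^-=(L,-Q)$. If $f$ is a weakly holomorphic modular form of weight $1-n/2$ for $\rho_{L^-}$ with integral coefficients $c(m,\mu)$, then \cite[Theorem 13.3]{Bo1} provides a meromorphic modular form $\Psi(f)$ for $\Gamma$ with
\begin{equation}\label{eq:bor}
\text{weight}\quad \frac12\, c(0,0)\qquad\text{and divisor}\quad\frac12\sum_{\mu}\sum_{m>0}c(-m,\mu)Z(m,\mu).
\end{equation}
Its multiplier system has finite order \cite{Bo2}. We call $\Psi(f)$ a \emph{Borcherds product for $L$}, also when $X_\Gamma$ is compact. We say that a set $\calS$ of divisors \emph{carries} a meromorphic modular form if the divisor of the form is a linear combination of elements of $\calS$.

Bruinier \cite[Theorem 1.1]{Br} proved for $n\geq2$ that the $Z(m,\mu)$ indexed by an infinite \emph{admissible} set of pairs $(m,\mu)$ carry a Borcherds product of non-zero weight. Here admissible means that the $Z(m,\mu)$ are non-zero, and that $\ord_p(m)$ is bounded above for each prime $p$ dividing $2|L'/L|$. His theorem generalizes \cite[Lemma 4.11]{BBK} and is an ingredient in the proof of the averaged Colmez conjecture in \cite{AGHM}. We show that the bound on $\ord_p(m)$ can be dispensed with, and that one may select the irreducible components freely.

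\begin{theorem}\label{thm:irr}
Assume that $n\geq2$. Every infinite set of irreducible special divisors on $X_\Gamma$ carries a Borcherds product of non-zero weight which is modular for $\Gamma$. It can be chosen to be a Borcherds product for the lattice $ML$, where the positive integer $M$ depends only on $L$ and $\Gamma$.
\end{theorem}

A sublattice is needed here because a Borcherds product for $L$ has the same order along all components of $P(m,\mu)$. For $L$ itself we obtain the following.

\begin{theorem}\label{thm:L}
Assume that $n\geq2$. Every infinite set of non-zero divisors of the form $Z(m,\mu)$ or $P(m,\mu)$ carries a Borcherds product for $L$ of non-zero weight.
\end{theorem}

\begin{remark}
An infinite admissible set of pairs gives infinitely many distinct divisors, so Theorem \ref{thm:L} contains \cite[Theorem 1.1]{Br}. For $n\geq3$ the same holds for every infinite set of pairs with $Z(m,\mu)\neq0$, see Lemma \ref{lem:pairs}. An example with $n=2$ shows that in Theorem \ref{thm:L} one cannot replace ``infinite'' by ``of sufficiently large cardinality'', nor require the product to be holomorphic, see Proposition \ref{prop:finite}.
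\end{remark}

The case $n=1$, which is not covered by \cite[Theorem 1.1]{Br}, behaves differently. The statement fails even for admissible sets, and passing to a sublattice does not help.

\begin{theorem}\label{thm:counter}
Assume that $n=1$ and that $V$ is anisotropic. Let $y\in L$ with $t=Q(y)>0$. For every sufficiently divisible positive integer $M$, the pairs
\[
(p^2t,\;y+ML),\qquad \text{$p$ prime},\quad p\equiv1\pmod M,
\]
form an infinite admissible set for $ML$ with the following property. If the zeros and poles of a Borcherds product, for any even lattice in $V$, lie on the corresponding divisors, then its weight is zero.
\end{theorem}

This failure is caused by unary theta series. For $n=1$ and anisotropic $V$, we call a linear form on the span of the $Z(m,\mu)$ a \emph{theta functional} if its values on the $Z(m,\mu)$ are the Fourier coefficients of a cusp form of weight $3/2$ for $\rho_L$ whose components are linear combinations of unary theta series.

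\begin{theorem}\label{thm:curve}
Assume that $n=1$. Let $\calS$ be an infinite set of non-zero divisors of the form $Z(m,\mu)$ or $P(m,\mu)$.
\begin{enumerate}
\item[(i)] The set $\calS$ carries a meromorphic modular form for $\Gamma$ of non-zero weight.
\item[(ii)] If $V$ is isotropic, or if the indices $m$ lie in infinitely many square classes, then $\calS$ carries a Borcherds product for $L$ of non-zero weight.
\item[(iii)] Suppose that $V$ is anisotropic and that $\calS$ consists of primitive divisors. Then every cofinite subset of $\calS$ carries a Borcherds product for $L$ of non-zero weight if and only if no theta functional agrees with the degree on a cofinite subset of $\calS$.
\end{enumerate}
\end{theorem}

As in \cite{BBK} and \cite{Br}, the existence statements come from Borcherds' duality theorem and a comparison of the coefficients of Eisenstein series and cusp forms. We apply this comparison to primitive divisors. Their coefficients were estimated by Bruinier and M\"oller \cite{BM} when $n\geq3$ and $L$ splits two hyperbolic planes. Limits of cohomology classes of special subvarieties have also been studied by equidistribution, see \cite{Zu}. To reach irreducible divisors we show that a single sublattice separates all $\Gamma$-orbits of primitive vectors of positive norm.

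Theorem \ref{thm:counter} follows from a reciprocity law for the CM points in the divisor of a Borcherds product (Proposition \ref{prop:rec}). It is related to the role of unary theta series in the theory of spinor genera \cite{SP}, and to their appearance as shadows in the construction of twisted products on modular curves \cite{BO}.

\section{Preliminaries}

We write $N$ for the level of $L$, put $\kappa=1+n/2$, and denote the Moebius function by $\mob$. Let $G=\Spin(V)$, let $\sn$ be the spinor norm, and let $\Omega_m$ be the quadric $Q=m$. A vector of $L'_p$ is primitive if it does not lie in $pL'_p$. For an indefinite rational quadratic space of dimension at least three, the spinor norm maps the rational special orthogonal group onto $\Q^\times/\Q^{\times2}$, and the rational points of the spin group are dense in its finite adelic points (strong approximation). See \cite[101:8, 104:4]{OM}.

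\subsection{Orbits of vectors}

\begin{lemma}\label{lem:local}
Let $x,x'\in L'_p$ be primitive with $Q(x)=Q(x')$.
\begin{enumerate}
\item[(i)] For every open subgroup $K_p\subset G(\Q_p)$ there is an integer $a$, independent of $x$ and $x'$, such that $x'-x\in p^aL_p$ implies $x'\in K_px$.
\item[(ii)] If $p\nmid2N$, then $x'\in\SO(L_p)x$. If moreover $n\geq2$ or $Q(x)\in\Z_p^\times$, then $x$ and $x'$ are equivalent under the stabilizer of $L_p$ in $G(\Q_p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By compactness it suffices to consider $x,x'$ close to a fixed primitive vector $x_0$. Choose an anisotropic $w$ with $(x_0,w)\neq0$, and let $s_w$ be the reflection in $w$. Then $w'=s_wx-x'$ is close to the non-zero multiple $s_wx_0-x_0$ of $w$. Hence $s_{w'}s_w$ is defined and close to the identity, and it maps $x$ to $x'$. The claim follows, since the image of $K_p$ in $\SO(V)(\Q_p)$ is open.

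(ii) By Witt's theorem for unimodular lattices, $x'=gx$ for some $g\in\Orth(L_p)$, and $\sn(g)$ is a unit. The lattice $L_p\cap x^\perp$ contains a unimodular sublattice of rank $n$, and it is unimodular of rank $n+1$ if $Q(x)$ is a unit. Composing with a reflection in such a sublattice, we may assume $\det g=1$. A unimodular lattice of rank at least two represents all units, so in that case we can also achieve $\sn(g)=1$.
\end{proof}

\begin{lemma}\label{lem:dense}
Let $m\in\Q_{>0}$. The orbits of $G(\A_f)$ on $\Omega_m(\A_f)$ are open, and $\SO(V)(\Q)$ permutes them transitively. The set $\Omega_m(\Q)$ is dense in $\Omega_m(\A_f)$.
\end{lemma}

\begin{proof}
We may assume that $\Omega_m(\A_f)$ is non-empty. By the Hasse--Minkowski theorem there is a $y\in\Omega_m(\Q)$. Witt's theorem and Lemma \ref{lem:local} show that $\Omega_m(\A_f)=\SO(V)(\A_f)y$ and that the orbits of $G(\A_f)$ are open.

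The orthogonal complement $V_y$ of $y$ contains a rational negative definite plane. Hence $\sn(\SO(V_y)(\A_f))$ contains the norms of the finite ideles of an imaginary quadratic field. Since the field is imaginary, these norms together with $\Q^\times$ generate $\A_f^\times$. Thus $\SO(V)(\A_f)$ is the product of the image of $G(\A_f)$, of $\SO(V)(\Q)$, and of $\SO(V_y)(\A_f)$. This proves the transitivity. In particular every orbit contains a rational point, and the density follows by strong approximation.
\end{proof}

The next lemma is a version of Eichler's criterion for arbitrary lattices and congruence subgroups. What matters for us is that $M$ does not depend on the norm.

\begin{lemma}\label{lem:eichler}
Assume that $n\geq2$. There is a positive integer $M$ such that any two primitive vectors $\lambda,\lambda'\in L'$ with $Q(\lambda)=Q(\lambda')>0$ and $\lambda'-\lambda\in ML$ are $\Gamma$-equivalent.
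\end{lemma}

\begin{proof}
Choose a compact open subgroup $K=\prod_pK_p$ of $G(\A_f)$ such that $K\cap G(\Q)$ maps into $\Gamma$. For almost all $p$ the group $K_p$ is the stabilizer of $L_p$. By Lemma \ref{lem:local} there is an $M$ for which the hypotheses imply $\lambda'=g\lambda$ with $g\in K$.

The orthogonal complement $V_\lambda$ has signature $(n-1,2)$, so it is indefinite of dimension at least three. By Witt's theorem and the surjectivity of the spinor norm on $\SO(V_\lambda)(\Q)$, we also have $\lambda'=\gamma\lambda$ with $\gamma\in G(\Q)$. Then $\gamma^{-1}g\in H(\A_f)$ for $H=\Spin(V_\lambda)$. Strong approximation for $H$ gives $\gamma^{-1}g=hg'$ with $h\in H(\Q)$ and $g'\in K$. The element $\gamma h$ lies in $K\cap G(\Q)$ and maps $\lambda$ to $\lambda'$.
\end{proof}

\begin{lemma}\label{lem:pairs}
Consider an infinite set of pairs $(m,\mu)$ with $Z(m,\mu)\neq0$. Suppose that $\ord_p(m)$ is bounded above for every prime $p$ at which $V$ is anisotropic. (There is no such prime if $n\geq3$.) Then infinitely many of the divisors $Z(m,\mu)$ are distinct.
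\end{lemma}

\begin{proof}
It suffices to find in $\mu+L$ a vector of norm $m$ whose divisibility in $L'$ is bounded independently of the pair. Indeed, $Z(m,\mu)$ then contains $\lambda^\perp$ for a primitive $\lambda$ with $Q(\lambda)\gg m$. By Lemma \ref{lem:dense} the question is local. For $p\nmid2N$ the lattice $L_p$ splits a hyperbolic plane and represents $m$ primitively. For $p\mid2N$, every solution has bounded divisibility if $\mu\notin L_p$ or if $\ord_p(m)$ is bounded. In the remaining case $\mu\in L_p$, the number $m$ is $p$-adically small, and $L_p$ is isotropic. Hensel's lemma then gives a solution close to a fixed non-zero isotropic vector of $L_p$.
\end{proof}

\subsection{Eisenstein series}

We write $M_\kappa(\rho_L)$ and $S_\kappa(\rho_L)$ for the spaces of holomorphic modular forms and cusp forms, and $(\frake_\mu)$ for the standard basis of $\C[L'/L]$. The coefficients of $g=\sum b_g(m,\mu)q^m\frake_\mu\in M_\kappa(\rho_L)$ vanish unless $m\in Q(\mu)+\Z$, and they satisfy $b_g(m,-\mu)=b_g(m,\mu)$. From now on an index $(m,\mu)$ is understood to satisfy $0<m\in Q(\mu)+\Z$. Following \cite{BM}, we define the primitive coefficients
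\[
b_g^*(m,\mu)=\sum_{s\geq1}\mob(s)\sum_{\substack{\nu\in L'/L\\ s\nu=\mu}}b_g(m/s^2,\nu).
\]
Only those $s$ with $s^2\mid Nm$ contribute. We then have the parallel identities
\begin{equation}\label{eq:parallel}
b_g(m,\mu)=\sum_{s\geq1}\sum_{s\nu=\mu}b_g^*(m/s^2,\nu),\qquad
Z(m,\mu)=\sum_{s\geq1}\sum_{s\nu=\mu}P(m/s^2,\nu).
\end{equation}

For the rest of this section we assume that the Witt rank of $V$ is less than $n$. Then the Eisenstein series $E$ of weight $\kappa$ attached to $\frake_0$, defined by analytic continuation if $\kappa\leq2$, lies in $M_\kappa(\rho_L)$ and has constant term $\frake_0$, see \cite[Theorem I and Section 4]{Ku}. We write $e=b_E$ and $e^*=b_E^*$. For a compact open set $A\subset V(\Q_p)$ let
\[
\delta_p(m,A)=\lim_{a\to\infty}p^a\vol\{x\in A:\ Q(x)\in m+p^a\Z_p\},
\]
where $\vol(L_p)=1$. According to \cite{BK}, and \cite[Section 3]{Wi} for the small weights,
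\begin{equation}\label{eq:siegel}
e(m,\mu)=-C\,m^{n/2}\prod_p\delta_p(m,\mu+L_p),\qquad C=\frac{(2\pi)^\kappa}{\sqrt{|L'/L|}\,\Gamma(\kappa)}.
\end{equation}
The product is taken in increasing order of $p$. If $n=1$, we write $\chi_m$ for the quadratic character of the imaginary quadratic field $k_m=\Q(\sqrt{-2m\det L})$.

\begin{proposition}\label{prop:eis}
If $P(m,\mu)=0$, then $e^*(m,\mu)=0$. Otherwise we have
\[
-e^*(m,\mu)\gg_{L,\eps}m^{n/2-\eps}
\]
for every $\eps>0$. If $n=1$, then
\begin{equation}\label{eq:eis1}
e^*(m,\mu)=\beta_E(m,\mu)\,\sqrt m\,L(1,\chi_m)\prod_{p\mid Nm}\left(1-\frac{\chi_m(p)}p\right),
\end{equation}
where the function $\beta_E$ takes only finitely many values.
\end{proposition}

\begin{proof}
Since $\delta_p(s^2m,sA)=|s|_p^n\delta_p(m,A)$, the product formula shows that $e(m/s^2,\nu)$ equals $-Cm^{n/2}\prod_p\delta_p(m,s\nu+sL_p)$. The set of vectors of $\mu+\hat L$ that are divisible by $s$ in $\hat L'$ is the disjoint union of the sets $s(\nu+\hat L)$ with $s\nu=\mu$ in $L'/L$. By inclusion and exclusion we obtain
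\[
e^*(m,\mu)=-C\,m^{n/2}\prod_p\delta_p^*,\qquad \delta_p^*=\delta_p(m,A_p),\quad A_p=(\mu+L_p)\setminus pL'_p.
\]
The compact open set $A_p$ does not contain $0$, so $Q$ is a submersion on it. Hence $m\mapsto\delta_p(m,A_p)$ is a locally constant function on $\Q_p$ which is positive exactly on the compact set $Q(A_p)$. It therefore takes finitely many values. By Lemma \ref{lem:dense}, all $\delta_p^*$ are positive if and only if $P(m,\mu)\neq0$. This proves the first claim, and it bounds the factors with $p\mid2N$ from below when $P(m,\mu)\neq 0$.

For $p\nmid2N$, Hensel's lemma shows that $p^{n+1}\delta_p^*$ is the number of non-zero $x\in L/pL$ with $Q(x)\equiv m$. The standard count over a finite field gives the following values of $\delta_p^*$, with signs $\epsilon_p=\pm1$:
\[
\begin{array}{c|cc}
 & p\nmid Nm & p\mid Nm\\ \hline
n\text{ even} & 1-\epsilon_pp^{-\kappa} & (1-\epsilon_pp^{-\kappa})(1+\epsilon_pp^{1-\kappa})\\
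n\text{ odd} & 1+\epsilon_pp^{-(n+1)/2} & 1-p^{-n-1}
\end{array}
\]
For $n\geq3$ their product is bounded below by a positive constant. For $n=2$ it is $\gg\prod_{p\mid Nm}(1-1/p)\gg m^{-\eps}$. For $n=1$ we have $\epsilon_p=\chi_m(p)$ and $1+\epsilon_p/p=(1-p^{-2})/(1-\epsilon_p/p)$. This gives \eqref{eq:eis1}, and the lower bound follows from Siegel's estimate $L(1,\chi_m)\gg m^{-\eps}$.
\end{proof}

Let $\calL$ be the line bundle of modular forms of weight one. When $n=1$, we call a congruence subgroup \emph{small} if it is torsion free and lies in the image of $G(\Q)$. For small $\Gamma$, the bundle $\calL$ is the canonical bundle of the compact curve $X_\Gamma$.

\begin{lemma}\label{lem:deg}
If $n=1$ and $\Gamma$ is small, then $\deg Z(m,\mu)=-e(m,\mu)\deg\calL$ on $X_\Gamma$.
\end{lemma}

\begin{proof}
By \cite[Theorem I and Section 4]{Ku}, the identity holds for the total degrees on the adelic Shimura curve, which may be disconnected. We check that the ratio of degree and volume is the same on all components. For a locally constant function $\varphi$ of compact support on $\Omega_m(\A_f)$, the number
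\[
\frac1{\vol(X_\Gamma)}\sum_{\lambda\in\Gamma\bs\Omega_m(\Q)}\varphi(\lambda)
\]
does not depend on the small group $\Gamma$ fixing $\varphi$. This functional is invariant under $\SO(V)(\Q)$, and hence under $G(\A_f)$ by strong approximation. By Lemma \ref{lem:dense}, these invariance properties determine it up to a scalar. So it is a multiple of the $\SO(V)(\A_f)$-invariant measure. The ratios in question are its values on $\SO(V)(\A_f)$-translates of the characteristic function of $\mu+\hat L$, and therefore they agree.
\end{proof}

\subsection{Unary theta series}

In this subsection $n=1$ and $V$ is anisotropic. For a rational quadratic space $W$, let $S(W)$ be the space of Schwartz functions on $W(\A_f)$. It is the union of the spaces $\C[\Lambda'/\Lambda]$ for the even lattices $\Lambda\subset W$, and the $\rho_{\Lambda^-}$ fit together to a representation $\omega_W$ of $\Mp_2(\Z)$. We call a family of scalar modular forms $g(\varphi)$, linear in $\varphi\in S(W)$, \emph{equivariant} if $g(\varphi)|\gamma=g(\omega_W(\gamma)^{-1}\varphi)$ for all $\gamma\in\Mp_2(\Z)$. Its restriction to $\C[\Lambda'/\Lambda]$ is then a modular form for $\rho_\Lambda$.

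For $t\in\Q_{>0}$ let $Y_t$ be the space $\Q$ with the quadratic form $tr^2$. The unary theta series
\[
\theta_{t,j}(\psi)=\sum_{r\in\Q}r^j\psi(r)q^{tr^2},\qquad \psi\in S(Y_t),\quad j=0,1,
\]
form equivariant families of weight $j+1/2$. They are injective on even and on odd $\psi$, respectively, and they are cuspidal for $j=1$. Let $U\subset S_{3/2}(\rho_L)$ be the space of forms whose components are sums of series $\theta_{t,1}(\psi)$. The span of these series is stable under $\Mp_2(\Z)$, so the orthogonal projection onto it can be applied componentwise. Hence the components of a form in $U^\perp$ are orthogonal to all $\theta_{t,1}(\psi)$.

\begin{lemma}\label{lem:duke}
If $h\in U^\perp$, then $b_h(m,\mu)$ and $b_h^*(m,\mu)$ are $O(m^{13/28+\eps})$.
\end{lemma}

\begin{proof}
After rescaling $\tau$, a component of $h$ is a sum of cusp forms $\sum a(l)q^l$ for some $\Gamma_0(N_1)$ with character $\chi$, each orthogonal to the unary theta series. For square-free $d$ and fixed $j$, Duke's bound \cite{Du} in the form \cite[Theorem 1]{Wa} gives $a(dj^2)\ll_j d^{13/28+\eps}$. The Shimura lift, with coefficients
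\[
A_d(r)=\sum_{s\mid r}\chi(s)\left(\frac{-4d}{s}\right)a(dr^2/s^2),
\]
is a cusp form of weight $2$ for $\Gamma_1(N_1)$, see \cite{Ci}. Such a form is determined by a fixed number of initial coefficients. The Ramanujan bound in weight $2$ therefore gives $A_d(r)\ll d^{13/28+\eps}r^{1/2+\eps}$, uniformly in $d$ and $r$. By Moebius inversion the same bound holds for $a(dr^2)$.
\end{proof}

\begin{lemma}\label{lem:theta}
Let $\theta\in U$. Its coefficients vanish for $m$ outside a finite set of square classes depending only on $L$. The quotient $b_\theta^*(m,\mu)/e^*(m,\mu)$, taken over the indices with $P(m,\mu)\neq0$, has finitely many values. Moreover, there is a multiple $M$ of $2N$ such that for all primes $p\equiv1\pmod M$ with $p\nmid Nm$ we have
\begin{equation}\label{eq:thetap}
b_\theta(p^2m,\mu)=p\,b_\theta(m,\mu),\qquad b_\theta^*(p^2m,\mu)=(p-1)\,b_\theta^*(m,\mu).
\end{equation}
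\end{lemma}

\begin{proof}
The images of the $\theta_{t,1}$ for different square classes of $t$ are linearly independent and stable under $\Mp_2(\Z)$. So the finite dimensional space $U$ is a direct sum of subspaces, each supported on one square class. This proves the first claim, and we may assume that $\theta$ lies in one summand. Choose $t$ in its class such that $Nt$ is a square-free integer. The indices in this class are of the form $tr^2$ with $r\in\Z_{>0}$, and
\[
b_\theta(tr^2,\mu)=r\,\psi(r,\mu)
\]
for a function $\psi$ which is odd and periodic in $r\in\Z$.

The modularity of $\theta$ means that $\psi$ is an invariant vector in the Weil representation of $L\oplus\Lambda^-$, for a suitable lattice $\Lambda\subset Y_t$. This sum has rank four and determinant $-2t\det L$ up to squares. Let $M$ be a common multiple of its level, of the period of $\psi$, and of $2N^2t$. A matrix that is diagonal modulo $M$ acts by multiplying the discriminant group by a diagonal entry, twisted by the quadratic character of the lattice (see \cite[Section 4]{Sch}). Hence $\psi(sr,s\mu)=\chi_t(s)\psi(r,\mu)$ for $s$ coprime to $M$. Inserting this into the definition of $b^*_\theta$, we find
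\[
b_\theta^*(tr^2,\mu)=r\prod_{p\mid r,\ p\nmid M}\left(1-\frac{\chi_t(p)}p\right)\sum_{s\mid\gcd(r,M)}\frac{\mob(s)}s\sum_{s\nu=\mu}\psi(r/s,\nu).
\]
The double sum takes finitely many values, and it is unchanged if $r$ is multiplied by a prime $p\equiv1\pmod M$. This gives \eqref{eq:thetap}. The claim about the quotient follows by comparison with \eqref{eq:eis1}.
\end{proof}

\section{Proofs}

\subsection{The obstruction space}

We first dispose of the cases in which the Witt rank of $V$ equals $n$, so that $n\leq2$. For $n=2$ the following argument is in \cite{Br}. A maximal even overlattice of $L$ is the orthogonal sum of $n$ unimodular hyperbolic planes and a negative definite lattice $\Lambda$ of rank $2-n$. The theta series of $\Lambda^-$ gives a holomorphic form of weight $1-n/2$ for $\rho_{L^-}$ with $c(0,0)=1$. Its Borcherds product has non-zero weight and trivial divisor, so it is carried by every set. Hence all our assertions hold in these cases.

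From now on the Witt rank of $V$ is less than $n$. Let $\Div_L$ be the $\Q$-span of the $Z(m,\mu)$. Apart from the identity $P(m,\mu)=P(m,-\mu)$, primitive divisors with different indices have no common component. So the primitive divisors form a basis of $\Div_L$. Suppose that $g\in M_\kappa(\rho_L)$ satisfies
\begin{equation}\label{eq:circ}
b_g^*(m,\mu)=0\quad\text{whenever}\quad P(m,\mu)=0.
\end{equation}
By \eqref{eq:parallel}, this is equivalent to the existence of a linear form $\langle g,\cdot\rangle:\Div_L\to\C$ with $\langle g,Z(m,\mu)\rangle=b_g(m,\mu)$. We then have $\langle g,P(m,\mu)\rangle=b_g^*(m,\mu)$. The Eisenstein series satisfies \eqref{eq:circ} by Proposition \ref{prop:eis}. We write $S^\circ$ for the space of cusp forms satisfying \eqref{eq:circ}. For $n=1$, the theta functionals are the $\langle\theta,\cdot\rangle$ with $\theta\in U\cap S^\circ$.

\begin{proposition}\label{prop:obs}
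\begin{enumerate}
\item[(i)] A divisor $D\in\Div_L$ has a positive multiple which is the divisor of a Borcherds product for $L$ if and only if $\langle g,D\rangle=0$ for all $g\in S^\circ$.
\item[(ii)] A Borcherds product for $L$ with divisor $D$ has weight $-\langle E,D\rangle$.
\item[(iii)] A set $\calS\subset\Div_L$ carries no Borcherds product for $L$ of non-zero weight if and only if there is a $g\in S^\circ$ with $\langle g,D\rangle=\langle E,D\rangle$ for all $D\in\calS$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \cite{Bo2}, a finite family of numbers $c(-m,\mu)=c(-m,-\mu)$ is the principal part of a weakly holomorphic form of weight $2-\kappa$ for $\rho_{L^-}$ if and only if $\sum c(-m,\mu)b_g(m,\mu)=0$ for all $g\in S_\kappa(\rho_L)$. The spaces of cusp forms and of weakly holomorphic forms have bases with integral coefficients, see \cite{McG} and \cite[Theorem 2.1]{Br}. So we may work over $\Q$ and clear denominators at the end.

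Write $D=\sum c(-m,\mu)Z(m,\mu)$ with $c$ symmetric. We are free to change $c$ by a symmetric family whose divisor is zero, and the annihilator of these families in $S_\kappa(\rho_L)$ is $S^\circ$. Hence $c$ can be changed so as to annihilate $S_\kappa(\rho_L)$ if and only if it annihilates $S^\circ$. This proves (i). The residue theorem for the pairing of $f$ with $E$ gives $c(0,0)=-\sum c(-m,\mu)e(m,\mu)$, and (ii) follows from \eqref{eq:bor}.

By (i) and (ii), the first condition in (iii) says that on the span of $\calS$ the form $\langle E,\cdot\rangle$ vanishes on the common kernel of the forms $\langle g,\cdot\rangle$ with $g\in S^\circ$. Since $S^\circ$ has a finite basis with rational coefficients, this is equivalent to the second condition.
\end{proof}

\begin{lemma}\label{lem:growth}
Let $g\in S^\circ$, and if $n=1$ assume that $g\in U^\perp$. Then $\langle g,P\rangle/\langle E,P\rangle$ tends to $0$ as $P$ runs through the primitive divisors. Consequently, $\langle g,\cdot\rangle$ and $\langle E,\cdot\rangle$ cannot agree on an infinite set of effective integral divisors in $\Div_L$ whose multiplicities are bounded.
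\end{lemma}

\begin{proof}
We have $b_g^*(m,\mu)=O(m^{n/2-\delta})$ for some $\delta>0$. This follows from Hecke's bound $O(m^{\kappa/2})$ if $n\geq3$, from the Weil bound $O(m^{3/4+\eps})$ if $n=2$, and from Lemma \ref{lem:duke} if $n=1$. Proposition \ref{prop:eis} gives the first claim.

A divisor $D$ of the given set is a combination of primitive divisors with bounded coefficients in $\frac12\Z_{\geq0}$. All $\langle E,P\rangle$ are negative, and $|\langle g,P\rangle|\leq\frac12|\langle E,P\rangle|$ with finitely many exceptions. Hence
\[
|\langle g,D\rangle|\leq\tfrac12|\langle E,D\rangle|+O(1).
\]
By Proposition \ref{prop:eis}, only finitely many such $D$ have $|\langle E,D\rangle|$ below a given bound.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:irr} and \ref{thm:L}}

Let $n\geq2$. Proposition \ref{prop:obs}(iii) and Lemma \ref{lem:growth} give the following statement.

\begin{proposition}\label{prop:main}
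Every infinite set of effective integral divisors in $\Div_L$ with bounded multiplicities carries a Borcherds product for $L$ of non-zero weight.
\end{proposition}

The multiplicities of $Z(m,\mu)$ and $P(m,\mu)$ are at most two, so Theorem \ref{thm:L} is a special case.

\begin{proof}[Proof of Theorem \ref{thm:irr}]
Let $M$ be as in Lemma \ref{lem:eichler}. The dual of $ML$ is $M^{-1}L'$. By the lemma, the vectors defining a primitive divisor of $ML$ are all $\Gamma$-equivalent. Hence every irreducible special divisor on $X_\Gamma$ is a finite sum of primitive divisors of $ML$, with coefficients $1$ or $\frac12$, and so belongs to $\Div_{ML}$. By Proposition \ref{prop:main}, applied to $ML$, the given set carries a Borcherds product $\Psi(f)$ for $ML$ of non-zero weight.

The group $\Gamma$ acts on $(ML)'/ML$ through a finite quotient. Replace $f$ by the sum of its translates under this quotient. The new Borcherds product is modular for $\Gamma$. Since the divisor of $\Psi(f)$ is $\Gamma$-invariant, both the weight and the divisor are multiplied by the order of the quotient.
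\end{proof}

\subsection{Proof of Theorem \ref{thm:curve}}

Here $n=1$ and $V$ is anisotropic. We first show that
\begin{equation}\label{eq:split}
S^\circ=(S^\circ\cap U)\oplus(S^\circ\cap U^\perp).
\end{equation}
Let $g=\theta+h\in S^\circ$ with $\theta\in U$ and $h\in U^\perp$, and suppose that $P(m,\mu)=0$. By Lemma \ref{lem:dense} there is a prime $v$, necessarily dividing $2N$, such that $\mu+L_v$ contains no primitive vector of norm $m$. Multiplication by a prime $p\equiv1\pmod{2N}$ permutes the primitive vectors of $\mu+L_v$, so $P(p^2m,\mu)=0$ as well. For $p$ as in \eqref{eq:thetap}, Lemma \ref{lem:duke} gives
\[
0=b_g^*(p^2m,\mu)=(p-1)b_\theta^*(m,\mu)+o(p).
\]
Hence $b_\theta^*(m,\mu)=0$, which proves \eqref{eq:split}.

\begin{proof}[Proof of (ii)]
Remove from $\calS$ the divisors whose index lies in one of the finitely many square classes of Lemma \ref{lem:theta}. An infinite set remains, and all theta functionals vanish on it. The claim follows from Proposition \ref{prop:obs}(iii), \eqref{eq:split}, and Lemma \ref{lem:growth}.
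\end{proof}

\begin{proof}[Proof of (iii)]
By Lemma \ref{lem:deg}, the degree is a non-zero multiple of $\langle E,\cdot\rangle$. So if a theta functional agrees with the degree on a cofinite subset of $\calS$, then by Proposition \ref{prop:obs}(iii) this subset carries no Borcherds product for $L$ of non-zero weight.

Conversely, suppose that some cofinite subset carries no such product. Then there are $\theta\in S^\circ\cap U$ and $h\in S^\circ\cap U^\perp$ such that on this subset
\[
1-\frac{\langle\theta,P\rangle}{\langle E,P\rangle}=\frac{\langle h,P\rangle}{\langle E,P\rangle}.
\]
The left hand side takes finitely many values by Lemma \ref{lem:theta}, and the right hand side tends to zero by Lemma \ref{lem:growth}. Hence both vanish for all but finitely many $P\in\calS$. A multiple of $\theta$ gives the required functional.
\end{proof}

\begin{proof}[Proof of (i)]
Let $B$ be the even Clifford algebra of $V$, an indefinite quaternion division algebra, and let $\calO$ be the even Clifford order of $L$. The group $B^\times$ acts on $V$, and $G(\Q)$ is its subgroup of norm one. Let $K=\prod_vK_v$ be the principal congruence subgroup of $\hat\calO^\times$ of level $M$. If $M$ is a sufficiently divisible multiple of $2N$, then $K$ fixes all cosets $\mu+\hat L$, and $K\cap G(\Q)$ maps isomorphically onto a small subgroup of $\Gamma$. We may assume that this subgroup is $\Gamma$, since the product of the translates of a modular form for the subgroup is a form for the original group.

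A prime $p\equiv1\pmod{4M}$ is a reduced norm from $K_v$ for every $v\neq p$. By strong approximation there is a $\beta\in\calO$ of norm $p$ which lies in $K_v$ for all $v\neq p$. The double coset $\Gamma\beta\Gamma=\coprod_{j=0}^p\beta_j\Gamma$ defines the Hecke correspondence $T_p$ on $X_\Gamma$. It is unramified, so $T_p\calL=(p+1)\calL$ in $\Pic(X_\Gamma)$. By the Jacquet--Langlands correspondence and the Eichler--Shimura bound, $T_p$ has operator norm at most $2\sqrt p$ on the holomorphic differentials of $X_\Gamma$.

The cosets $\beta_j(\mu+\hat L)$ agree with $\mu+\hat L$ away from $p$, and the $\beta_jL_p$ are the $p+1$ neighbors of $L_p$ in the Bruhat--Tits tree. Suppose that $p\nmid Nm$ and that $p$ splits in $k_m$. Then the vertices containing a given $x\in\Omega_m(\Q_p)$ form an apartment, whose distance from $L_p$ is the least $a\geq0$ with $p^ax\in L_p$. So $x$ lies in two neighbors if $a=0$, in one if $a=1$, and in none otherwise. This shows that
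\begin{equation}\label{eq:hecke}
T_pZ(m,\mu)=Z(m,\mu)+Z(p^2m,\mu).
\end{equation}

Assume that (i) fails. Then $\calL$ is not in the span of $\calS$ in $\Pic(X_\Gamma)\otimes\Q$. So there is a linear form $\alpha$ on this space with $\alpha(\calL)=1$ which vanishes on $\calS$. For $D\in\Div_L$ put
\[
D^0=D+\langle E,D\rangle\calL\in\Pic(X_\Gamma)\otimes\Q.
\]
This class has degree zero by Lemma \ref{lem:deg}, and $(T_pZ(m,\mu))^0=T_p(Z(m,\mu)^0)$. If $D$ is the divisor of a Borcherds product for $L$, then $D^0=0$ by Proposition \ref{prop:obs}(ii). By part (i) of that proposition there is thus a $g\in S^\circ$ with $\alpha(D^0)=\langle g,D\rangle$ for all $D\in\Div_L$. In particular $\langle g,\cdot\rangle=\langle E,\cdot\rangle$ on $\calS$.

Fix an index $(m,\mu)$. The map $T\mapsto\alpha(T(Z(m,\mu)^0))$ is a linear form on the finite dimensional space $\End(\Jac X_\Gamma)\otimes\Q$, and $\End(\Jac X_\Gamma)\otimes\R$ acts faithfully on the holomorphic differentials. Hence \eqref{eq:hecke} gives
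\[
b_g(m,\mu)+b_g(p^2m,\mu)=O(\sqrt p).
\]
Write $g=\theta+h$ as in \eqref{eq:split}. For $p$ congruent to $1$ modulo a suitable integer, the left hand side is $(p+1)b_\theta(m,\mu)+o(p)$, by \eqref{eq:thetap} and Lemma \ref{lem:duke}. Thus $\theta=0$, and $g$ contradicts Lemma \ref{lem:growth}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}}

Again $n=1$ and $V$ is anisotropic. Fix $y\in L$ with $t=Q(y)>0$, and put $k=k_t\subset\C$ and $Y=Y_t$. Let $\calC$ be the conic of isotropic lines in $V$. For $\lambda\in V$ of positive norm, the divisor $\lambda^\perp$ is a point $z_\lambda\in\calD^+$. It lies in $\calC(k)$ if and only if $Q(\lambda)\in t\Q^{\times2}$. We fix a prime $\ell\nmid2Nt$ which splits in $k$, and an embedding $k\to\Q_\ell$. In this way $\calC(k)$ becomes a subset of $\calC(\Q_\ell)$.

\begin{proposition}\label{prop:rec}
Let $\Psi$ be a Borcherds product for any even lattice in $V$, and let $F$ be a locally constant function on $\calC(\Q_\ell)$. If $\Gamma$ is a small group which fixes $F$ and lies in the discriminant kernel of that lattice, then
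\[
\sum_{z\in\Gamma\bs(\calD^+\cap\,\calC(k))}\ord_z(\Psi)\,\big(F(z)-F(\bar z)\big)=0.
\]
\end{proposition}

\begin{proof}
We construct a theta series of weight $1/2$ from a signed count of CM points. By changing its local factor at $\ell$ we obtain a cusp form of weight $3/2$, and pairing with this cusp form gives the identity.

\emph{Step 1: Weight $1/2$.} For $Q(\lambda)>0$ let $\sgn(\lambda)$ be the sign of $(\lambda,y)$. For $m>0$ and a locally constant function $\varphi$ of compact support on $\Omega_m(\A_f)$, put
\[
I_m(\varphi)=\frac1{\vol(X_\Gamma)}\sum_{\lambda\in\Gamma\bs\Omega_m(\Q)}\sgn(\lambda)\varphi(\lambda),
\]
where $\Gamma$ is any small group fixing $\varphi$. This functional is invariant under $G(\Q)$, and hence under $G(\A_f)$.

For $z\in\calD^+$ let $x_z\in V(\R)$ be the vector orthogonal to $z$ with $(x_z,x_z)=1$ and $(x_z,y)>0$. Let $\lambda_z$ be the projection of $\lambda$ to the orthogonal complement of $x_z$. By \cite[Theorem 4.1]{Bo1}, the series
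\[
\Im(\tau)\sum_{\lambda\in V}\varphi(\lambda)\,(\lambda,x_z)\,e^{4\pi\Im(\tau)Q(\lambda_z)}q^{Q(\lambda)},\qquad\varphi\in S(V),
\]
transforms equivariantly in weight $1/2$. (This is the Millson theta function, see \cite{AS}.) We compute its mean value over the compact curve $X_\Gamma$ by unfolding. The zero vector contributes nothing, and there are no other isotropic vectors. If $Q(\lambda)<0$, the reflection in $\lambda$ commutes with the stabilizer of $\lambda$ and changes the sign of the integrand, so the contribution vanishes. If $Q(\lambda)=m>0$, geodesic polar coordinates at $z_\lambda$ give
\[
2\pi\Im(\tau)\sgn(\lambda)\sqrt{2m}\int_0^\infty\cosh(u)\sinh(u)\,e^{-4\pi\Im(\tau)m\sinh^2(u)}\,du=\frac{\sgn(\lambda)}{\sqrt{8m}}.
\]
Hence $\sum_{m>0}m^{-1/2}I_m(\varphi)q^m$ is an equivariant family of holomorphic modular forms of weight $1/2$.

By the Serre--Stark theorem \cite{SS}, the space of such forms for congruence subgroups is the direct sum of the images of the $\theta_{t',0}$, where $t'$ runs through the positive square classes. We project to the class of $t$ and rescale by a constant. This gives a map $J:S(V)\to S(Y)$ which intertwines $\omega_V$ and $\omega_Y$ and satisfies
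\begin{equation}\label{eq:J}
(J\varphi)(r)=|r|^{-1}I_{tr^2}(\varphi),\qquad r\in\Q^\times.
\end{equation}

\emph{Step 2: Intertwining maps at $\ell$.} For $W=V$ or $Y$ we write $S(W)=S'(W)\otimes S_\ell(W)$, separating the prime $\ell$ from the other primes. The representation $\omega_W$ factors accordingly. Since $W(\Q_\ell)$ contains a unimodular lattice, the action on $S_\ell(W)$ is through $\SL_2(\Z_\ell)$. The two standard generators act by multiplication by an additive character of $Q$ and by the Fourier transform, with no further constant.

We have $L_\ell=\Z_\ell y\oplus H$ with a unimodular hyperbolic plane $H$. Let $x\in H$ be a primitive vector on the isotropic line $z_y$. Let $K_\ell\cong\SL_2(\Z_\ell)$ be the stabilizer of $L_\ell$ in $G(\Q_\ell)\cong\SL_2(\Q_\ell)$. We give $K_\ell$ and $\Z_\ell$ volume one, and define $R_F:S_\ell(V)\to S_\ell(Y)$ by
\[
(R_F\phi)(r)=\int_{K_\ell}F(gz_y)\int_{\Q_\ell}\phi\big(g(ry+ux)\big)\,du\,dg.
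\]
We have $Q(ry+ux)=tr^2$, and integration over an isotropic line of a hyperbolic plane is invariant under the Fourier transform of that plane. Moreover, $K_\ell$ commutes with the Weil representation. Hence $R_F$ is an intertwining map.

Write $R_1$ for the map attached to the constant function $1$. It sends the characteristic function $1_{L_\ell}$ to $1_{\Z_\ell}$. Let $r\neq0$. The group $G(\Q_\ell)$ acts transitively on $\Omega_{tr^2}(\Q_\ell)$, since the spinor norm of a hyperbolic plane is surjective. The stabilizer of $ry$ is a split torus fixing $z_y$, and the unipotent group fixing $x$ has the orbit $ry+\Q_\ell x$. By the Iwasawa decomposition, $\phi\mapsto(R_1\phi)(r)$ is therefore an invariant measure on $\Omega_{tr^2}(\Q_\ell)$.

\emph{Step 3: Factorization of $J$.} We claim that $J=J'\otimes R_1$ for an intertwining map $J':S'(V)\to S'(Y)$. Let $\varphi'\in S'(V)$, and write $J(\varphi'\otimes1_{L_\ell})=\sum_i\psi'_i\otimes\psi_i$ with linearly independent $\psi'_i$. The standard lift to $\Mp_2(\Z)$ of a suitable principal congruence subgroup of level prime to $\ell$ fixes $\varphi'$ and all $\psi'_i$. It also fixes $1_{L_\ell}$, and it has dense image in $\SL_2(\Z_\ell)$. So each $\psi_i$ is invariant under $\SL_2(\Z_\ell)$. Then $\psi_i$ and its Fourier transform are supported on $\Z_\ell$, which means that $\psi_i$ is a multiple of $1_{\Z_\ell}$. Thus
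\[
J(\varphi'\otimes1_{L_\ell})=J'\varphi'\otimes1_{\Z_\ell}
\]
defines an intertwining map $J'$.

Put $\Delta=J-J'\otimes R_1$, and let $r\in\Q^\times\cap\Z_\ell$. By \eqref{eq:J} and Step 2, the map $\phi\mapsto\Delta(\varphi'\otimes\phi)(r)$ is a multiple of the invariant measure on $\Omega_{tr^2}(\Q_\ell)$. It vanishes on $1_{L_\ell}$, so it is zero. Hence $(\Delta\varphi)(r)=0$ for all $\varphi$ and all such $r$.

To treat the other $r$, let $\sigma$ be the invertible operator $\varphi\mapsto\varphi(\ell\,\cdot)$ on each of our function spaces. The definitions give $J\sigma=\ell\sigma J$ and $R_1\sigma=\ell\sigma R_1$. Applying the vanishing just proved to $\sigma(\varphi'\otimes1_{L_\ell})$, we see that $J'\sigma\varphi'$ and $\sigma J'\varphi'$ agree on $\Q^\times\cap\Z_\ell$. This set is dense in the finite adeles away from $\ell$, so $J'\sigma=\sigma J'$. Therefore $\Delta\sigma=\ell\sigma\Delta$, and
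\[
(\Delta\varphi)(\ell^{-a}r)=\ell^a(\Delta\sigma^{-a}\varphi)(r)=0
\]
for all $a\geq0$ and $r\in\Q^\times\cap\Z_\ell$. This proves that $\Delta=0$.

\emph{Step 4: Weight $3/2$.} The series $\theta_F(\varphi)=\theta_{t,1}((J'\otimes R_F)\varphi)$ form an equivariant family of cusp forms. To compute its coefficients, we use the morphism
\[
\xi:\Omega_t\to\calC,\qquad gy\mapsto gz_y\quad(g\in\SO(V)).
\]
It is well defined over $k$, since the stabilizer of $y$ fixes both isotropic lines orthogonal to $y$. An element sending $y$ to $-y$ interchanges these lines. As the two sheets of $\Omega_t(\R)$ are connected, we get for $\lambda\in\Omega_t(\Q)$ that
\begin{equation}\label{eq:xi}
\xi(\lambda)=z_\lambda\quad\text{if }\sgn(\lambda)=1,\qquad \xi(\lambda)=\bar z_\lambda\quad\text{if }\sgn(\lambda)=-1.
\end{equation}
For $r\in\Q^\times$ define $F_r(\lambda)=F(\xi(\lambda/r))$ on $\Omega_{tr^2}(\Q_\ell)$. Since $\xi(g(y+ux))=gz_y$, we have $(R_F\phi)(r)=(R_1(\phi F_r))(r)$. By Step 3 and \eqref{eq:J}, the value of $(J'\otimes R_F)\varphi$ at $r$ is $|r|^{-1}I_{tr^2}(\varphi F_r)$. In view of \eqref{eq:xi}, the coefficient of $q^{tr^2}$ in $\theta_F(\varphi)$, for $r>0$, is
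\[
I_{tr^2}\big(\varphi\cdot(F_r-F_{-r})\big)=\frac1{\vol(X_\Gamma)}\sum_{\lambda\in\Gamma\bs\Omega_{tr^2}(\Q)}\varphi(\lambda)\big(F(z_\lambda)-F(\bar z_\lambda)\big).
\]
All other coefficients vanish. Now let $\Psi=\Psi(f)$ be a Borcherds product for an even lattice $\Lambda\subset V$. The family $\theta_F$ restricts to an element of $S_{3/2}(\rho_\Lambda)$, and its pairing with the principal part of $f$ vanishes by the residue theorem. By \eqref{eq:bor}, this is the asserted identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Choose a locally constant $F$ with $F(z_y)=1$ and $F(\bar z_y)=0$. Let $M$ be a multiple of $8Nt\ell$ which is so divisible that
\begin{enumerate}
\item[(a)] $(y+ML_v)\cap\Omega_t(\Q_v)$ lies in the open orbit $G(\Q_v)y$ for all primes $v\mid2Nt$, and
\item[(b)] $F(\xi(w))=1$ and $F(\xi(-w))=0$ for all $w\in(y+ML_\ell)\cap\Omega_t(\Q_\ell)$.
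\end{enumerate}
Let $p\equiv1\pmod M$ be prime. Then $p$ splits in $k$. The vector $py\in y+ML$ has norm $p^2t$, and $\ord_v(p^2t)\leq\ord_v(t)+2$ for every $v$. So our set of pairs is admissible, and it is infinite by Dirichlet's theorem.

Let $\lambda\in y+ML$ with $Q(\lambda)=p^2t$. We show that $\sgn(\lambda)=1$. The vector $w=\lambda/p\in\Omega_t(\Q)$ lies in $y+ML_v$ for all $v\neq p$. Write $w=\gamma y$ with $\gamma\in\SO(V)(\Q)$. The spinor norms of the stabilizer of $y$ over $\Q_v$ are the local norms from $k$. Hence $\sn(\gamma)$ is a local norm at the primes $v\mid2Nt$, by (a). If $v\nmid2Ntp$, then $w\in\SO(L_v)y$ by Lemma \ref{lem:local}, the spinor norms of $\SO(L_v)$ are units, and $v$ is unramified in $k$. So $\sn(\gamma)$ is a local norm at these primes too. The same is true at the split prime $p$. By Hilbert reciprocity $\sn(\gamma)$ is a norm at the real place, that is, $\sn(\gamma)>0$. Thus $\gamma$ lies in the identity component of $\SO(V)(\R)$, and $\sgn(\lambda)=1$.

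By \eqref{eq:xi} and (b) we get $F(z_\lambda)-F(\bar z_\lambda)=1$ for all points $z_\lambda$ of the divisors in the theorem. If the divisor of a Borcherds product is supported on these points, Proposition \ref{prop:rec} says that it has degree zero on $X_\Gamma$ for a suitable small $\Gamma$. Since $\deg\calL>0$, the weight is zero.
\end{proof}

\subsection{Finite sets and holomorphic products}

We end with the example announced in the introduction. The counting argument is modeled on the work of Erd\H{o}s on multiple values of Euler's function \cite{Er}.

\begin{proposition}\label{prop:finite}
Let $L$ be the orthogonal sum of a unimodular hyperbolic plane and the ring of integers of $\Q(\sqrt{29})$ with its norm form. There are arbitrarily large finite sets of primitive divisors which carry no Borcherds product for $L$ of non-zero weight. There is also an infinite set of primitive divisors which carries no holomorphic Borcherds product for $L$ of non-zero weight.
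\end{proposition}

\begin{proof}
All $P(m,\mu)$ are non-zero, so $S^\circ=S_2(\rho_L)$. By \cite{BB}, the space $M_2(\rho_L)$ is isomorphic to the plus space of weight $2$ for $\Gamma_0(29)$ with quadratic character. The full cusp space of this level and character is spanned by a newform $\sum a_lq^l$ and its conjugate, and their sum lies in the plus space. If $p$ splits in $\Q(\sqrt{29})$, then $a_p\in\Z$ and $|a_p|\leq2\sqrt p$. The newform has no complex multiplication, since no negative discriminant divides $29$. So $a_p\neq0$ for a set of primes of density one \cite{Se}.

For a square-free product $d$ of split primes there is a unique primitive divisor $P_d=Z(d/29,\mu)$. The Fourier expansions in the plus space show that there are a $g\in S^\circ$ and a constant $c\neq0$ with
\[
\langle g,P_d\rangle=\prod_{p\mid d}a_p,\qquad\langle E,P_d\rangle=c\prod_{p\mid d}(p+1).
\]
There are infinitely many split $p$ for which $a_p$ has the same non-zero sign. By Proposition \ref{prop:obs}, a holomorphic Borcherds product for $L$ carried by these $P_p$ has trivial divisor and weight zero. This proves the second claim.

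For the first claim it suffices, by Proposition \ref{prop:obs}(iii), to find arbitrarily many $d$ with the same value of $\prod_{p\mid d}u_p\neq0$, where $u_p=a_p/(p+1)$. Let $X$ be large, and consider the primes $p\leq X$ with $p\equiv-1\pmod{58}$ and $a_p\neq0$. They are split, and their number is $A\sim X/(28\log X)$. For a prime $v$ put $n_v=\sum_p|\ord_v(u_p)|$. The $2^A$ products of distinct $u_p$ take at most $2\prod_v(1+n_v)$ values.

The primes $v\leq2\sqrt X$ contribute $\exp(O(\sqrt X\log X))=e^{o(A)}$ to this product. A larger prime $v$ with $n_v>0$ divides some $(p+1)/58$, so for large $X$ there are at most $A/2$ such primes. Each $u_p$ involves at most one of them, with exponent $-1$, so their $n_v$ sum to at most $A$. By the inequality of the arithmetic and geometric means they contribute at most $3^{A/2}$. Hence some value is taken at least $(2/\sqrt3)^Ae^{-o(A)}$ times, and this tends to infinity with $X$.
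\end{proof}

\end{document}
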